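\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcd}{\mathcal{D}}
\newcommand{\mce}{\mathcal{E}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\mcr}{\mathcal{R}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\php}{\phi^{\sharp}}
\newcommand{\phb}{\phi^{\flat}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title[The parabolic Lane-Emden system with critical exponents]{Asymptotic classification of positive solutions of the parabolic Lane-Emden system with critical exponents}
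\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of the system
\[u_t-\Delta u=v^p,\qquad v_t-\Delta v=u^q\]
with $(p,q)$ on the critical hyperbola $\frac{1}{p+1}+\frac{1}{q+1}=\frac{N-2}{N}$. Our results hold for all $p,q>1$ if $N\ge7$, and on explicit arcs if $N=5,6$. No symmetry or closeness to a bubble is assumed.
In $\R^N$, every solution with finite initial energy either blows up in finite time together with its critical norm, or is global and converges uniformly to zero or to one fixed bubble.
In a smooth bounded convex domain, finite-time blow-up forces the energy to tend to $-\infty$. Consequently, every ray of initial data contains a datum whose solution blows up in infinite time, and we bound the rate of growth.
The main step is to show that a positive bubble can neither shrink nor travel while little energy is dissipated.
\end{abstract}

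\keywords{Lane-Emden system, critical hyperbola, positive solutions, bubbles, threshold solutions, infinite-time blow-up}
\maketitle

\section{Introduction}
This paper is about the parabolic Lane-Emden system
\begin{equation}\label{eq:LE}
\begin{cases}
u_t-\Delta u=v^p &\text{in } \Omega\times(0,T),\\
v_t-\Delta v=u^q &\text{in } \Omega\times(0,T),\\
u=v=0 &\text{on } \pa\Omega\times(0,T),\\
(u,v)(\cdot,0)=(u_0,v_0) &\text{in } \Omega
\end{cases}
\end{equation}
where $\Omega$ is $\R^N$ or a smooth bounded convex domain, and the exponents lie on the critical hyperbola
\begin{equation}\label{eq:hyp}
\frac1{p+1}+\frac1{q+1}=\frac{N-2}{N}.
\end{equation}
The initial data are bounded, continuous, nonnegative, not both zero, and vanish on $\pa\Omega$. For $p,q>1$ there is a unique maximal classical solution that is bounded on compact time intervals. It is positive for $t>0$, and $T\in(0,\infty]$ denotes its existence time. The steady states are critical points of
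\[I(u,v)=\int_\Omega\left(\nabla u\cdot\nabla v-\frac{v^{p+1}}{p+1}-\frac{u^{q+1}}{q+1}\right)dx.\]
Condition \eqref{eq:hyp} makes $I$ scale invariant, so a bounded amount of energy can concentrate at a point. Our aim is to determine whether and when a positive solution does so.

\subsection{History and motivations of the problem}
On the hyperbola, a convex domain carries no positive steady state, by Mitidieri \cite{Mi}. Kim and Moon \cite{KM} explained how the subcritical steady states disappear as the exponents approach \eqref{eq:hyp}, extending the work of Guerra \cite{G} on least energy solutions. Under an energy bound, they split into finitely many bubbles. For $p\le q$, the size of these bubbles is governed by the number
\begin{equation}\label{eq:sigma}
\sigma:=\min\{N-2,\,(N-2)p-2\},
\end{equation}
the slower of the two decay rates of a bubble. It is natural to ask what replaces the missing steady state exactly on the hyperbola, where the flow \eqref{eq:LE} still has a threshold between decay and blow-up.

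For the scalar equation $u_t-\Delta u=u^{(N+2)/(N-2)}$, this question goes back to Ni, Sacks, and Tavantzis \cite{NST}. They found unbounded weak threshold solutions and left open whether these are classical; see \cite{GV,Su} for later work. Solutions that blow up in infinite time were described in \cite{GK,CDM}. Wang and Wei \cite{WW} proved that finite-time blow-up of positive solutions is of Type I when $N\ge7$. In $\R^N$, the dynamics near a bubble were classified for $N\ge7$ by Collot, Merle, and Rapha\"el \cite{CMR}, and the behavior of threshold solutions was predicted by Fila and King \cite{FK}.

For $p\ne q$, the functional $I$ need not decrease along the flow, since $\frac{d}{dt}I=-2\int u_tv_t$. Two recent results, which followed the proof of the Lane-Emden conjecture in \cite{O}, make the problem accessible. Guo, Hu, Peng, and Yuan \cite{GHPY} proved that all positive entire steady states on the hyperbola are bubbles. Guo, Peng, Wang, and Yuan \cite{GPWY} found a Lyapunov functional for $\min\{p,q\}\le2$, and deduced universal bounds for \eqref{eq:LE} strictly below the hyperbola. On the hyperbola such bounds are false, as the bubbles themselves show. This is the case treated here.

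\subsection{Main theorems}
We work under the following condition throughout the paper.
\begin{assum}\label{assum}
We assume that $N\ge5$, that $(p,q)$ satisfies \eqref{eq:hyp} with $p\le q$, and that
\[\max\left\{1,\frac4{N-2}\right\}<p<2.\]
\end{assum}
For $N\ge7$, this covers every critical pair with $p,q>1$, up to exchanging the components. For $N=6$, it covers every such pair with $p\ne q$. The inequality $p>\frac4{N-2}$ means that $\sigma>2$. We put
\[\alpha=\frac N{q+1}\quad\text{and}\quad\beta=\frac N{p+1}.\]
Let $W=(U,V)$ be the standard bubble, that is, the positive radial steady state in $\R^N$ with $U(0)=1$. A \emph{bubble} is any pair
\begin{equation}\label{eq:bubble}
\left(\mu^{-\alpha}U\big(\mu^{-1}(x-\xi)\big),\ \mu^{-\beta}V\big(\mu^{-1}(x-\xi)\big)\right),\qquad \mu>0,\ \xi\in\R^N.
\end{equation}

The first theorem describes all positive solutions with finite initial energy in the whole space.
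\begin{thm}\label{thm:RN}
Suppose that Assumption \ref{assum} holds, $\Omega=\R^N$, and
\[u_0\in L^{q+1}(\R^N),\quad v_0\in L^{p+1}(\R^N),\quad \Delta u_0\in L^{\frac{p+1}{p}}(\R^N).\]
Then exactly one of the following occurs:

\medskip\noindent\textnormal{(1)} $T<\infty$, and $\|u(t)\|_{L^{q+1}}+\|v(t)\|_{L^{p+1}}\to\infty$ as $t\to T$.

\medskip\noindent\textnormal{(2)} $T=\infty$, and $(u(t),v(t))\to(0,0)$ uniformly in $\R^N$ as $t\to\infty$.

\medskip\noindent\textnormal{(3)} $T=\infty$, and there are $\mu>0$ and $\xi\in\R^N$, independent of $t$, such that $(u(t),v(t))$ converges to the bubble \eqref{eq:bubble} uniformly in $\R^N$ as $t\to\infty$.
\end{thm}

The second theorem shows that a convex boundary does force bubbles to concentrate, but only in infinite time.
\begin{thm}\label{thm:convex}
Suppose that Assumption \ref{assum} holds and $\Omega$ is a smooth bounded convex domain. Then exactly one of the following occurs:

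\medskip\noindent\textnormal{(1)} $T<\infty$, and $I(u(t),v(t))\to-\infty$ as $t\to T$.

\medskip\noindent\textnormal{(2)} $T=\infty$, and $(u(t),v(t))\to(0,0)$ uniformly in $\Omega$ as $t\to\infty$.

\medskip\noindent\textnormal{(3)} $T=\infty$, and $\|u(t)\|_{L^\infty}+\|v(t)\|_{L^\infty}\to\infty$ as $t\to\infty$. Along a sequence of times, rescalings of the solution about points away from $\pa\Omega$ converge to $W$. For every $\e>0$ there is $C>0$ such that
\begin{equation}\label{eq:rate}
\|u(t)\|_{L^\infty}^{1/\alpha}+\|v(t)\|_{L^\infty}^{1/\beta}\le Ct^{\frac1{\sigma-2}+\e}\quad\text{for } t\ge1.
\end{equation}

\medskip\noindent Alternatives \textnormal{(1)} and \textnormal{(2)} are stable under uniformly small perturbations of the data. For any data $(u_0,v_0)$, there is $\lambda>0$ such that the solution starting from $(\lambda u_0,\lambda v_0)$ satisfies \textnormal{(3)}.
\end{thm}

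\begin{remark}
We comment on the proof and on the scope of the theorems.

\medskip\noindent(1) Both theorems follow from Proposition \ref{prop:rigid}. Its mechanism is that a positive background makes a bubble expand, a sign effect that also underlies \cite{WW} and the elliptic analysis in \cite{KM}. We use no decomposition into several bubbles. Convexity of the nonlinearities lets us collect the whole environment of one bubble in a nonnegative function, whose effect is computed by the mean value property. The linear errors, which are not known to be integrable in time, are controlled in the weak seminorm \eqref{eq:semi}.

\medskip\noindent(2) We do not prove that the blow-up in alternative (1) is of Type I. The scalar monotonicity formula of Giga and Kohn \cite{GiK} does not carry over directly, because for $\alpha\ne\beta$ the system in similarity variables loses its Hamiltonian form. We also prove no lower bound matching \eqref{eq:rate}. For $p=q$, the exponent $\frac1{\sigma-2}=\frac1{N-4}$ is that of the solutions in \cite{GK,CDM}.

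\medskip\noindent(3) The condition $p<2$ is used for the Lyapunov functional and in Lemma \ref{lemma:K}. The condition $p>1$ gives convexity. The condition $\sigma>2$ says that $UV\in L^1(\R^N)$. Some condition of the last kind is needed, since for $N=3$ and $p=q=5$ there are unbounded global positive solutions in the whole space \cite{DMW}.
\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:pre} collects the facts we need about the bubble and the Lyapunov functional. Section \ref{sec:diss} reduces both theorems to solutions with finite total dissipation. In Section \ref{sec:rigid}, we prove that a bubble of such a solution neither shrinks nor moves. The main theorems are deduced in Section \ref{sec:proof}.

\subsection{Notations}
The following conventions are in force.

\medskip\noindent - We write $w=(u,v)$, $B_R=B(0,R)$, and $\jx=(1+|x|^2)^{1/2}$.

\medskip\noindent - Inequalities between vectors or matrices are understood entrywise. So are positive parts, negative parts, and norms in the time variable.

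\medskip\noindent - We set $M=\max\{u^{1/\alpha},(v/V(0))^{1/\beta}\}$ and $m(t)=\sup_xM(x,t)$. For the bubble \eqref{eq:bubble}, $M$ is strictly decreasing in $|x-\xi|$ and has maximum $\mu^{-1}$.

\medskip\noindent - The \emph{rescaling of $w$ by $\lambda>0$ at $(x_0,t_0)$} is the solution $(\lambda^{-\alpha}u,\lambda^{-\beta}v)(x_0+\lambda^{-1}x,\,t_0+\lambda^{-2}t)$. Rescaling divides $M$ by $\lambda$.

\medskip\noindent - The letters $C$ and $c$ denote positive constants that may change between lines. They never depend on the index of a sequence.

\section{Preliminary results}\label{sec:pre}
\subsection{Some results regarding the standard bubble}
For $\theta=(\theta_0,\dots,\theta_N)\in\R^{N+1}$, let $W_\theta=(U_\theta,V_\theta)$ be the bubble with $\mu=e^{\theta_0}$ and $\xi=(\theta_1,\dots,\theta_N)$. Define
\[\mca_\theta=\begin{pmatrix}0&pV_\theta^{p-1}\\ qU_\theta^{q-1}&0\end{pmatrix},\qquad \mca=\mca_\theta|_{\theta=0},\qquad \mcl=\Delta+\mca,\]
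and $Z_l=(\Psi_l,\Phi_l)=\pa_{\theta_l}W_\theta|_{\theta=0}$. Thus
\[\Psi_0=-\alpha U-x\cdot\nabla U,\quad \Phi_0=-\beta V-x\cdot\nabla V,\quad Z_l=-\pa_lW\quad\text{for } 1\le l\le N.\]
We have $\mcl Z_l=0$, and $Z_l^*:=(\Phi_l,\Psi_l)$ solves the adjoint system.

\begin{lemma}\label{lemma:known}
\textnormal{(1) \cite[Theorem 1.1]{GHPY}} Every positive classical solution of $-\Delta u=v^p$, $-\Delta v=u^q$ in $\R^N$ is a bubble.

\medskip\noindent\textnormal{(2) \cite{HV}} The functions $U$ and $V$ are strictly decreasing in $r=|x|$. The function $V$ is comparable to $\jx^{2-N}$, and $U$ is comparable to $\jx^{-\sigma}$, with an additional factor $\log(2+|x|)$ if $p=\frac N{N-2}$. Moreover, $rU'/U\to-\sigma$ and $rV'/V\to2-N$ as $r\to\infty$.

\medskip\noindent\textnormal{(3) \cite{FKP}} Every solution of $\mcl g=0$ in $\R^N$ that tends to zero at infinity is a linear combination of $Z_0,\dots,Z_N$.
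\end{lemma}
Parts (2) and (3) are also recorded in \cite[Subsection 2.2]{KM}. By (2) and the radial equations, $\jx^j|\nabla^jW|\le CW$ for $j=1,2$. Hence
\begin{equation}\label{eq:param}
W_\theta+|\pa_\theta W_\theta|+|\pa^2_\theta W_\theta|\le CW\quad\text{and}\quad \mca_\theta+|\pa_\theta\mca_\theta|\le C\mca\quad\text{for } |\theta|\le1.
\end{equation}
From \eqref{eq:hyp} we get $\alpha+\beta=N-2$, $p\beta=\alpha+2$, and $q\alpha=\beta+2$. We also have
\begin{equation}\label{eq:alg}
\alpha<\sigma\quad\text{and}\quad\sigma q>N.
\end{equation}
This is clear if $\sigma=N-2$, because $q\ge\frac{N+2}{N-2}$. Otherwise $\sigma=\alpha(p+1)$ and $\sigma q=N+2(p+1)$.

The next lemma fixes the direction in which a bubble responds to a force.
\begin{lemma}\label{lemma:K}
We have $K_l:=\int_{\R^N}\Psi_l\Phi_l\in(0,\infty)$ for $l=0,\dots,N$. Also, $\Psi_0'(r)<0$ and $\Phi_0'(r)<0$ for all large $r$.
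\end{lemma}
\begin{proof}
The integrals converge absolutely since $\sigma>2$. For $l\ge1$, positivity follows from $U',V'<0$. For $l=0$, write $(\Psi,\Phi)=(\Psi_0,\Phi_0)$ and $h=V^{1-p}\Psi^2$. The equations $-\Delta\Psi=pV^{p-1}\Phi$ and $-\Delta V=U^q$ give
\begin{align*}
p\Psi\Phi={}&V^{1-p}\left[|\nabla\Psi|^2-2(p-1)\Psi\nabla\Psi\cdot\frac{\nabla V}{V}+\frac{p(p-1)}2\Psi^2\frac{|\nabla V|^2}{V^2}\right]\\
&+\frac{p-1}2V^{-p}U^q\Psi^2-\frac12\Delta h.
\end{align*}
The bracket is nonnegative because $1<p<2$. The function $h\ge0$ is radial, and it tends to zero because $(N-2)(p-1)<2\sigma$. So $h'(R_n)\le0$ along a sequence $R_n\to\infty$. Integrating over $B_{R_n}$, we find $pK_0\ge\frac{p-1}2\int V^{-p}U^q\Psi^2>0$.

By Lemma \ref{lemma:known} (2), $\alpha<\sigma$, and $\beta<N-2$, both $\Psi$ and $\Phi$ are positive for large $r$ and tend to zero. Hence $r^{N-1}\Psi'$ and $r^{N-1}\Phi'$ are eventually decreasing, and each is negative at arbitrarily large radii. The last assertion follows.
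\end{proof}

Let $\ga>0$ be any number with $3\ga<\sigma-2$ and $2\ga<\sigma q-N$. We will measure decay with the weight
\[\varpi=\left(\jx^{-\ga},\ \jx^{-(N-2-\sigma)-2\ga}\right).\]
Both decay rates lie in $(0,N-2)$, so both components are superharmonic. Moreover,
\begin{equation}\label{eq:weight}
\int_{\R^N}\frac{\langle y\rangle^{-2}\varpi(y)}{|x-y|^{N-2}}\,dy\le C\varpi(x)\quad\text{and}\quad W+\mca\varpi\le C\jx^{-2-\ga}\varpi.
\end{equation}
The first inequality is the usual estimate for the Newtonian potential of a power. In the second, the bound for $W$ uses $\sigma>2+3\ga$. The bounds for the two components of $\mca\varpi$ use $(N-2)p-\sigma\ge2$ and $\sigma q>N+2\ga$, respectively.

\begin{lemma}\label{lemma:pair}
Suppose that $|g|\le C\varpi$ and $\mcl g=\sum_{l=0}^Na_lZ_l-h$ in the sense of distributions in $\R^N$, where $h$ is bounded and compactly supported. Then $2K_la_l=\int_{\R^N}Z_l^*\cdot h$ for every $l$.
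\end{lemma}
\begin{proof}
Test the equation with $Z_l^*\zeta(\cdot/R)$, where $\zeta$ is a standard cut-off function. The terms containing derivatives of $\zeta$ are bounded by the value of $CR^{N-2}(V\varpi_1+U\varpi_2)$ at $|x|=R$, which tends to zero. By parity, $\int Z_l^*\cdot Z_j=2K_l\delta_{lj}$.
\end{proof}

\subsection{The Lyapunov functional}
For a positive solution of the system, put $s=\frac{p+1}p$, $a=u_t/v^p$, and
\[k(a)=\frac{2}{s(2-p)^2}\Big[\big(1+(2-p)|a|\big)^s-1-s(2-p)|a|\Big]\ge0.\]
Define
\[F=v^{p+1}k(a)-vu_t,\qquad E=F+\frac p{p+1}v^{p+1}-\frac{u^{q+1}}{q+1},\qquad J=pv^pk'(a)\nabla v,\]
and write $z=u^{q+1}+v^{p+1}$ and $e=z+|u_t|^s$. The following is contained in \cite[Lemma 2.1, Theorem 2.1, (2.18), and (3.7)]{GPWY}.
\begin{lemma}\label{lemma:Lyap}
There is a function $D=D[w]\ge0$ such that
\begin{equation}\label{eq:Lyap}
\pa_tE-\Delta F+D=\dv J\quad\text{and}\quad |J|^2\le CeD.
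\end{equation}
For each $A>0$ there is $c_A>0$ such that
\begin{equation}\label{eq:Dlow}
D\ge c_A\,u^qv^{-p}u_t^2\quad\text{wherever } |a|\le A.
\end{equation}
The measure $D\,dx\,dt$ is invariant under rescaling.
\end{lemma}
The measure $e\,dx$ is scale invariant as well. The definitions give directly
\begin{equation}\label{eq:elem}
\begin{gathered}
|F|\le C(v^{p+1}+|u_t|^s),\qquad |J|\le C\big(v^p+v^{p-1}|u_t|^{1/p}\big)|\nabla v|,\\
ce-Cz\le E\le Ce,
\end{gathered}
\end{equation}
and the first equation of the system gives
\begin{equation}\label{eq:hE}
\nabla u\cdot\nabla v-\frac{v^{p+1}}{p+1}-\frac{u^{q+1}}{q+1}=E-v^{p+1}k(a)+\dv(v\nabla u).
\end{equation}
Since $(\pa_t-\Delta)(uv)=z-2\nabla u\cdot\nabla v$ and $k\ge0$, it follows that
\begin{equation}\label{eq:virial}
\frac{p-1}{p+1}\,z\le(\pa_t-\Delta)(uv)+2E+2\dv(v\nabla u).
\end{equation}

\section{Estimates on the dissipation}\label{sec:diss}
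Given $t_0\in(0,T)$, we call $\mcd=\int_{t_0}^T\int_\Omega D$ the total dissipation. We show that $\mcd=\infty$ leads to the first alternative in each theorem. We then identify the limits of solutions that dissipate little.

\subsection{The whole space}
\begin{lemma}\label{lemma:RN}
In the setting of Theorem \ref{thm:RN}, $w(x,t)\to0$ as $|x|\to\infty$ for each $t\in(0,T)$. Moreover, one can choose $t_0$ so that $\mcd=\infty$ implies alternative \textnormal{(1)}.
\end{lemma}
\begin{proof}
Let $T'<T$. On $\R^N\times(0,T']$ the solution is bounded, so $(\pa_t-\Delta)z\le Cu^qv^p\le Cz$. Hence $z(t)$ is bounded in $L^1$ for $t\le T'$. As $w(t)$ is uniformly continuous for $t>0$, it vanishes at infinity. Since $\Delta u_0\in L^s$ and $v^p\in L^s(\R^N\times(0,T'))$, maximal regularity gives $u_t\in L^s(\R^N\times(0,T'))$. Thus $e\in L^1(\R^N\times(0,T'))$, and we fix $t_0$ with $e_0:=\int e(\cdot,t_0)<\infty$.

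For $\kappa\in(0,1)$ let $\zeta=\exp(-\kappa\jx)$, so that $|\nabla\zeta|+|\Delta\zeta|\le C\kappa\zeta$. The functions $E$, $F$, $J$ are bounded on $\R^N\times[t_0,T']$, so we may test \eqref{eq:Lyap} with $\zeta$. Young's inequality gives
\begin{equation}\label{eq:loc}
\int E(t)\zeta+\frac12\int_{t_0}^t\!\int D\zeta\le Ce_0+C\kappa\int_{t_0}^t\!\int e\zeta
\end{equation}
with $C=C(N,p)$. Using $E\ge-Cz$ and letting $\kappa\to0$, we obtain $\int_{t_0}^t\int D\le Ce_0+C\int z(t)$. Therefore $\mcd=\infty$ implies $\int z(t)\to\infty$ as $t\to T$.

It remains to prove that $T=\infty$ implies $\mcd<\infty$. Replace $w$ by its rescaling by an arbitrary $\lambda>0$ at $(0,t_0)$. Then \eqref{eq:loc} holds with initial time $0$ and the same $e_0$. Put
\[\omega(t)=(1-t)^N,\qquad X=\int_0^1\!\int E\zeta\omega,\qquad Y=\int_0^1\!\int e\zeta\omega<\infty.\]
We multiply \eqref{eq:loc} by $\omega$ and integrate. Since $\int_t^1\omega\le\omega(t)$, we get
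\begin{equation}\label{eq:X}
X+c\int_0^{1/2}\!\int D\zeta\le Ce_0+C\kappa Y.
\end{equation}
Next we test \eqref{eq:virial} with $\zeta\omega$ and discard the nonpositive term at $t=0$:
\[c\int_0^1\!\int z\zeta\omega\le2X+C\int_0^1\!\int\big(uv|\omega'|+\kappa uv\omega+\kappa v|\nabla u|\omega\big)\zeta.\]
By \eqref{eq:hyp}, $uv\le z^{1-2/N}$. Since $|\omega'|\le N\omega^{1-2/N}$, we have $uv|\omega'|\le\kappa z\omega+C_\kappa$. Summing interior elliptic estimates over unit balls, we also have
\[\int|\nabla u|^s\zeta\le C\int(|\Delta u|^s+u^s)\zeta\le C\int(e+1)\zeta.\]
Together with $v|\nabla u|\le v^{p+1}+|\nabla u|^s$ and $ce\le E+Cz$, these inequalities yield $Y\le CX+C\kappa Y+C_\kappa$. We insert \eqref{eq:X} and fix $\kappa$ small, which gives $Y\le C(e_0+1)$. As $X\ge-CY$, \eqref{eq:X} now bounds $\int_0^{1/2}\int D\zeta$ independently of $\lambda$. Letting $\lambda\to0$, we conclude that $\mcd<\infty$.
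\end{proof}

\subsection{Convex domains}
\begin{lemma}\label{lemma:convex}
In the setting of Theorem \ref{thm:convex}, fix $t_0\in(0,T)$ and let $\mce(t)=\int_\Omega E(\cdot,t)$.

\medskip\noindent\textnormal{(1)} We have $I(w(t))\le\mce(t)=\mce(t_0)-\int_{t_0}^t\int_\Omega D$.

\medskip\noindent\textnormal{(2)} If $\mce(t)<0$ for some $t$, then $T<\infty$. In particular, $\mcd=\infty$ implies alternative \textnormal{(1)}.

\medskip\noindent\textnormal{(3)} There is $d_0>0$ such that, for each $t\in[t_0,T)$, the maximum of $M(\cdot,t)$ is attained at a point $x$ with $\dist(x,\pa\Omega)\ge d_0$.
\end{lemma}
\begin{proof}
(1) On compact subintervals of $(0,T)$, parabolic regularity gives $v+|u_t|\le C\dist(x,\pa\Omega)$. By \eqref{eq:elem}, $F=O(\dist(x,\pa\Omega)^s)$ with $s>1$, and $J\to0$ uniformly at $\pa\Omega$. Testing \eqref{eq:Lyap} with cut-off functions increasing to $1$ gives the identity. The inequality follows from \eqref{eq:hE}.

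\medskip\noindent(2) Once $\mce<0$, inequality \eqref{eq:virial} shows that $y=\int_\Omega uv$ satisfies $y'\ge c\int_\Omega z\ge cy^{N/(N-2)}$. Hence $T<\infty$.

\medskip\noindent(3) We use moving planes, as in \cite{FM}. For a unit vector $\nu$, let
\[\Sigma_\ell(\nu)=\Big\{x\in\Omega:\ x\cdot\nu>\max_{y\in\overline\Omega}y\cdot\nu-\ell\Big\}.\]
By convexity and compactness, the outer normals on $\pa\Omega\cap\overline{\Sigma_{\ell}(\nu)}$ tend to $\nu$ as $\ell\to0$, uniformly in $\nu$. Together with Hopf's lemma, this gives a small $d_0$ with the following properties for all $\nu$ and $\ell\le d_0$: the reflection of $\Sigma_\ell(\nu)$ in its base lies in $\Omega$, and $\pa_\nu w(\cdot,t_0)<0$ in $\Sigma_{2d_0}(\nu)$. So $w$ lies below its reflection in $\Sigma_\ell(\nu)$ at time $t_0$, and by the comparison principle at all later times. It follows that $\pa_\nu w\le0$ in $\Sigma_{d_0}(\nu)$ for $t\ge t_0$. Thus $M$ is nondecreasing along every inward normal up to depth $d_0$.
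\end{proof}

\subsection{Limits with vanishing dissipation}
The following compactness argument is that of \cite[Lemma 3.1]{GPWY}.
\begin{lemma}\label{lemma:cpt}
Let $w_n$ be uniformly bounded positive solutions of the system in $B_{R_n}\times(-2,0]$, where $R_n\to\infty$, and suppose that $\iint D[w_n]\to0$. Then a subsequence converges in $C^{2,1}_{\textnormal{loc}}(\R^N\times(-2,0])$ to zero or to a bubble.
\end{lemma}
\begin{proof}
By parabolic estimates, a subsequence converges to a bounded nonnegative solution $(u,v)$. The strong maximum principle and uniqueness of bounded solutions show that it is identically zero or everywhere positive. In the second case, \eqref{eq:Dlow} gives $u_t=0$. Then $v^p=-\Delta u$ is independent of $t$ as well, and Lemma \ref{lemma:known} (1) applies.
\end{proof}

\section{Rigidity of a slowly evolving bubble}\label{sec:rigid}
The main result of this section concerns a bubble that is present at time $0$ and was never essentially higher before. It asserts that this bubble already had the same position and size at all earlier times under consideration. The point is that $\delta$ does not depend on the length $S$ of the time interval.

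\begin{prop}\label{prop:rigid}
For every $\e>0$ and $K\ge1$, there is $\delta>0$ with the following property. Let $S>0$. Suppose that either $\Omega=\R^N$, or $\Omega$ is a smooth domain and
\begin{equation}\label{eq:dom}
B_d\subset\Omega\subset B_{Kd}\quad\text{and}\quad S\le d^{\,\sigma-3\ga}\quad\text{for some } d\ge\delta^{-1}.
\end{equation}
Let $w$ be a positive classical solution of the system in $\Omega\times[-S-2,0]$ that vanishes on $\pa\Omega$ and satisfies $M\le K$. If
\[M(0,0)\ge1-\delta,\qquad M\le1+\delta\ \text{ in } B_2\times[-S,0],\qquad\int_{-S-2}^0\int_\Omega D\le\delta,\]
then $|w-W|\le\e$ in $B_{1/\e}\times[-S,0]$.
\end{prop}

For the rest of this section, $w_n$ is a sequence of solutions satisfying the hypotheses with data $\Omega_n$, $S_n$, $d_n$, a fixed $K$, and $\delta_n\to0$. We have to prove that $w_n(\cdot,t)\to W$ locally uniformly in $\R^N$, uniformly for $t\in[-S_n,0]$. The index $n$ is often omitted.

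\subsection{Modulation}
By Lemma \ref{lemma:cpt}, every limit point of $w_n(\cdot,0)$ is a bubble for which $M$ has a local maximum equal to $1$ at the origin. Hence $w_n(\cdot,0)\to W$.

Fix a small $\e_0>0$, and let $\tau_n\in[-S_n,0)$ be the least number such that $|w_n-W|\le\e_0$ in $B_1\times[\tau_n,0]$. The functions $Z_l$ are linearly independent in $B_1$. So the implicit function theorem gives a unique small $\theta(t)$, of class $C^1$ on $[\tau_n,0]$, such that
\begin{equation}\label{eq:orth}
\phi:=w_n-W_{\theta(t)}\quad\text{satisfies}\quad\int_{B_1}\phi(\cdot,t)\cdot Z_l=0\quad\text{for } l=0,\dots,N.
\end{equation}
Moreover, $|\theta|\le1$ and $|\dot\theta|\le C\|\pa_tw_n\|_{L^1(B_1)}$. The remainder solves
\begin{equation}\label{eq:phi}
\pa_tw_n=\pa_t\phi+\dot\theta\cdot\pa_\theta W_\theta=\Delta\phi+\mca_\theta\phi+\mcr
\end{equation}
where
\[\mcr=\left(v^p-V_\theta^p-pV_\theta^{p-1}\phi_2,\ u^q-U_\theta^q-qU_\theta^{q-1}\phi_1\right).\]
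By convexity, $\mcr\ge0$ everywhere. Also, $|\mcr|\le C_R|\phi|^2$ in $B_R$.

\begin{lemma}\label{lemma:small}
There are positive numbers $\eta_n\to0$ with the following properties. For each $R>0$ and all large $n$,
\begin{equation}\label{eq:small1}
|\phi(x,t)|+\|\pa_tw_n(x,\cdot)\|_{L^2(\tau_n,0)}\le\eta_n^2\quad\text{for } x\in B_R,\ t\in[\tau_n,0].
\end{equation}
For all large $n$ and all $t\in[\tau_n,0]$,
\begin{equation}\label{eq:small2}
|\theta(0)|+|\dot\theta(t)|+\|\dot\theta\|_{L^2(\tau_n,0)}\le\eta_n^2,\qquad\theta_0(t)\ge-\eta_n^2,\qquad\phi(\cdot,t)\ge-\eta_n^2\jx^{-2}\varpi\ \text{ in }\Omega_n.
\end{equation}
If $\Omega_n\ne\R^N$, we also have $d_n^{-\ga}\le\eta_n^2$.
\end{lemma}
\begin{proof}
By a diagonal argument, it suffices to prove each estimate with $o(1)$ in place of $\eta_n^2$.

Given any $t_n\in[\tau_n,0]$, we apply Lemma \ref{lemma:cpt} to $w_n(\cdot,t_n+\cdot)$. Each limit is $\e_0$-close to $W$ in $B_1$. So it is a bubble $W_{\bar\theta}$ with $\bar\theta$ small, and $\theta(t_n)\to\bar\theta$. It follows that $\phi\to0$ uniformly in $B_R\times[\tau_n,0]$. It also follows that, in $B_R\times[\tau_n-1,0]$, we have $\pa_tw_n\to0$ uniformly and $u,v\ge c_R>0$. The bound $M\le1+\delta_n$ in $B_2$ gives $\bar\theta_0\ge0$, so $\theta_0\ge-o(1)$. The last estimate in \eqref{eq:small2} follows from the local convergence of $\phi$ and from $\phi\ge-W_\theta\ge-C\jx^{-2-\ga}\varpi$.

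Only the $L^2$ bounds remain. By \eqref{eq:Dlow}, $u_t\to0$ in $L^2(Q)$, where $Q=B_{R+2}\times(\tau_n-1,0)$. We recover $v_t$ from
\[(\pa_t-\Delta)u_t=pv^{p-1}v_t,\qquad(\pa_t-\Delta)v_t=qu^{q-1}u_t,\]
by a device familiar from the control theory of coupled heat equations. Take $\zeta\in C_c^\infty(Q)$ with $0\le\zeta\le1$, $\zeta=1$ in $B_{R+1}\times[\tau_n-\frac12,-\frac12]$, and derivatives bounded uniformly in $n$. Write $\|\cdot\|$ for the norm of $L^2(Q)$. By Plancherel's theorem, $\|(\pa_t+\Delta)g\|=\|(\pa_t-\Delta)g\|$ for $g\in C_c^\infty(Q)$. Hence
\begin{align*}
c\|\zeta^2v_t\|^2&\le\iint\zeta^4v_t(\pa_t-\Delta)u_t\le\|u_t\|\,\|(\pa_t-\Delta)(\zeta^4v_t)\|\\
&\le C\|u_t\|\left(\|u_t\|+\|\zeta^2v_t\|+\|\zeta^3\nabla v_t\|\right).
\end{align*}
Testing the second equation with $\zeta^6v_t$ gives $\|\zeta^3\nabla v_t\|\le C(\|\zeta^2v_t\|+\|u_t\|)$. Therefore $\|\zeta^2v_t\|\le C\|u_t\|\to0$. Together with the uniform smallness on the last unit time interval, this shows that $\pa_tw_n\to0$ in $L^2(B_{R+1}\times(\tau_n-\frac12,0))$. Finally, we integrate in $t$ the local estimate
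\[|\pa_tw_n(x,t)|^2\le C\int_{t-1/2}^t\int_{B(x,1)}|\pa_tw_n|^2.\]
This proves \eqref{eq:small1}, and the bounds for $\dot\theta$ follow.
\end{proof}

\subsection{A seminorm for functions of time}
We must bound $\int\dot\theta$ over an interval of arbitrary length, while $\dot\theta$ is only known to be small in $L^2$. For a function $g$ on $[b,0]$, define
\begin{equation}\label{eq:semi}
[g]=\sup\left\{\left|\int_{t_1}^{t_2}fg\,dt\right|:\ b\le t_1<t_2\le0,\ \ \|f\|_{L^\infty(t_1,t_2)}\le1,\ \ \|\dot f\|_{L^2(t_1,t_2)}\le1\right\}.
\end{equation}
Write $\|\cdot\|_r$ for the norm of $L^r(b,0)$. Then $[g]\le\|g\|_1$, with equality if $g\ge0$. The product rule and integration by parts give
\begin{equation}\label{eq:rules}
[hg]\le\big(\|h\|_\infty+\|\dot h\|_2\big)[g]\quad\text{and}\quad[\dot g]\le2\|g\|_\infty+\|g\|_2.
\end{equation}
Let $\|\cdot\|$ be any one of $[\,\cdot\,]$, $\|\cdot\|_2$, and $\|\cdot\|_\infty$. It does not increase when $g$ is extended by zero to $t<b$ and then delayed in time. The Dirichlet heat kernel is dominated by the Gaussian. So Minkowski's inequality shows that the Duhamel integral $g(t)=\int_b^te^{(t-t')\Delta}h(t')\,dt'$ in $\Omega_n$ satisfies
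\begin{equation}\label{eq:Duh}
\|g(x,\cdot)\|\le C\int_{\Omega_n}\frac{\|h(y,\cdot)\|}{|x-y|^{N-2}}\,dy.
\end{equation}

We fix a radius $\rho\ge2$, independent of $n$, so large that $\Psi_0'(\rho)<0$, $\Phi_0'(\rho)<0$, and the absorption in Lemma \ref{lemma:flat} below is possible. For $b\in[\tau_n,0]$, set
\[\Lambda(b)=\sum_{l=0}^N[\dot\theta_l]+\sup_{x\in B_\rho}\sum_{i=1}^2\big([\phi_i(x,\cdot)]+\|\phi_i(x,\cdot)\|_2\big).\]
Moving $b$ changes $[g]$ by at most the integral of $|g|$ over the added interval. So $\Lambda$ is continuous, and $\Lambda(0)=0$. We will prove that
\begin{equation}\label{eq:claim}
\Lambda(\tau_n)<\eta_n\quad\text{for all large } n.
\end{equation}
Suppose not. Passing to a subsequence, we choose $b=b_n\in[\tau_n,0)$ with
\begin{equation}\label{eq:stop}
\Lambda(b)=\eta:=\eta_n.
\end{equation}
From now on, all norms in time refer to $[b,0]$. Taking $f=1$ in \eqref{eq:semi}, we see that $|\theta|\le2\eta$ on this interval.

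\subsection{Decomposition of the remainder}
Let $\chi$ be the characteristic function of $B_\rho$. Let $\php$ be the bounded solution of
\begin{equation}\label{eq:sharp}
\begin{cases}
\pa_t\php-\Delta\php=(1-\chi)\mca_\theta\php+\mcr&\text{in }\Omega_n\times(b,0],\\
\php=0&\text{on }\pa\Omega_n\times(b,0],\\
\php(b)=\phi(b)_+.
\end{cases}
\end{equation}
Since $\mca_\theta\ge0$ and $\mcr\ge0$, we have $\php\ge0$. This function carries everything that happens far from the bubble, and we will need no estimate for it there. By \eqref{eq:phi}, the difference $\phb=\phi-\php$ solves
\begin{equation}\label{eq:flat}
\begin{cases}
\pa_t\phb-\Delta\phb=(1-\chi)\mca_\theta\phb+\chi\mca_\theta\phi-\dot\theta\cdot\pa_\theta W_\theta&\text{in }\Omega_n\times(b,0],\\
\phb=-W_\theta&\text{on }\pa\Omega_n\times(b,0],\\
\phb(b)=-\phi(b)_-.
\end{cases}
\end{equation}

\begin{lemma}\label{lemma:flat}
For all $x\in\Omega_n$, we have
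\[[\phb(x,\cdot)]+\|\phb(x,\cdot)\|_2\le C\eta\varpi(x)\quad\text{and}\quad\|\phb(x,\cdot)\|_\infty\le C\eta^2\varpi(x).\]
\end{lemma}
\begin{proof}
Let $\|\cdot\|$ be one of the three seminorms, and let $\Gamma$ be the least constant with $\|\phb(x,\cdot)\|\le\Gamma\varpi(x)$ in $\Omega_n$. It is finite, as one sees by comparing $\pm\phb$ with a large multiple of $e^{C(t-b)}\varpi$. We estimate the terms in Duhamel's formula for \eqref{eq:flat}.

By \eqref{eq:small2}, the contribution of the initial data is at most the heat flow in $\R^N$ of $\eta^2\jx^{-2}\varpi$. Its $L^1$ norm in time is at most $C\eta^2\varpi$ by \eqref{eq:weight}. So is its $L^\infty$ norm, because $\varpi$ is superharmonic.

If $\Omega_n\ne\R^N$, the maximum principle bounds the contribution of the boundary data by
\[C\big(d_n^{-\sigma}\log d_n,\ d_n^{2-N}\big)\le Cd_n^{-\sigma+2\ga}\varpi(x)\quad\text{for } x\in\Omega_n\subset B_{Kd_n}.\]
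By \eqref{eq:dom}, its $L^1$ and $L^\infty$ norms in time are at most $Cd_n^{-\ga}\varpi\le C\eta^2\varpi$.

For the source terms we use \eqref{eq:param}, \eqref{eq:weight}, \eqref{eq:rules}, and $\|\dot\theta\|_2\le1$. They give
\[\|(1-\chi)\mca_\theta\phb\|\le C\rho^{-\ga}\Gamma\jx^{-2}\varpi\quad\text{and}\quad\|\dot\theta\cdot\pa_\theta W_\theta\|\le C\sum_l\|\dot\theta_l\|\,\jx^{-2}\varpi,\]
with $C$ independent of $\rho$. Hence \eqref{eq:Duh} and \eqref{eq:weight} yield
\[\Gamma\le C\rho^{-\ga}\Gamma+C_\rho\sup_{x\in B_\rho}\sum_i\|\phi_i(x,\cdot)\|+C\sum_l\|\dot\theta_l\|+C\eta^2.\]
The first term on the right is absorbed when $\rho$ is large. The assertions follow from \eqref{eq:stop} and Lemma \ref{lemma:small}.
\end{proof}

\begin{lemma}\label{lemma:sharp}
Along a subsequence, the functions $P_n=\eta^{-1}\int_b^0\php\,dt$ converge locally uniformly in $\R^N$ to a pair $P=(P^1,P^2)$ of nonnegative superharmonic functions that are harmonic in $B_\rho$. Moreover, $\|\php(x,\cdot)\|_2=o(\eta)$ locally uniformly in $x$.
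\end{lemma}
\begin{proof}
Since $\php\ge0$, we have $\eta P_n=[\php]\le[\phi]+[\phb]\le C\eta$ in $B_\rho$. Fix $R>\rho$. In $B_R$, \eqref{eq:small1} and Lemma \ref{lemma:flat} give $0\le\php\le C\eta^2$. Hence
\begin{equation}\label{eq:sharp2}
\|\php\|_2^2\le C\eta^3P_n\quad\text{and}\quad0\le\int_b^0\mcr\,dt\le C_R\big(\eta^2+\eta^3|P_n|\big)\quad\text{in } B_R.
\end{equation}
Integrating \eqref{eq:sharp} in time, we find
\[-\Delta P_n=\eta^{-1}\left[(1-\chi)\int_b^0\mca_\theta\php\,dt+\int_b^0\mcr\,dt+\php(b)-\php(0)\right].\]
Thus $\Delta P_n\to0$ uniformly in $B_\rho$, and $-C\eta\le-\Delta P_n\le C_R(|P_n|+\eta)$ in $B_R$. The lower bound and $P_n(0)\le C$ bound the spherical means of $P_n\ge0$. So $P_n$ is bounded in $L^1(B_R)$. Elliptic regularity then bounds $P_n$ in $W^{2,r}(B_{R/2})$ for every $r<\infty$. This gives the convergence and the properties of $P$. The last assertion follows from \eqref{eq:sharp2}.
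\end{proof}

\subsection{Proof of Proposition \ref{prop:rigid}}
We show in three steps that $\Lambda(b)=o(\eta)$, which contradicts \eqref{eq:stop}. We pass to subsequences without further mention.

\medskip\noindent\textbf{Step 1: $\|\phi(x,\cdot)\|_2=o(\eta)$ locally uniformly in $x$.}
Take any $f_n$ with $\|f_n\|_2\le1$, and put $g_n=\eta^{-1}\int_b^0f_n\phi\,dt$. By Lemmas \ref{lemma:flat} and \ref{lemma:sharp}, $|g_n|\le C\varpi+o(1)$ locally uniformly. By \eqref{eq:phi},
\[\mcl\phi=\pa_tw_n-\mcr-(\mca_\theta-\mca)\phi.\]
On each ball, the $L^2$ norm in time of the right-hand side is $O(\eta^2)$. Hence $\mcl g_n\to0$, and $g_n$ converges locally uniformly to a solution of $\mcl g=0$ with $|g|\le C\varpi$. By \eqref{eq:orth} and Lemma \ref{lemma:known} (3), $g=0$. Since the $f_n$ are arbitrary, the claim follows by duality. In view of Lemma \ref{lemma:sharp}, we also get $\|\phb(x,\cdot)\|_2=o(\eta)$ locally uniformly.

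\medskip\noindent\textbf{Step 2: $P=0$.}
We rewrite \eqref{eq:flat} as
\begin{equation}\label{eq:ell}
\mcl\phb=\sum_{l=0}^N\dot\theta_lZ_l-\chi\mca\php+H
\end{equation}
where
\[H=\pa_t\phb-(\mca_\theta-\mca)(\phb+\chi\php)+\sum_{l=0}^N\dot\theta_l\,(\pa_{\theta_l}W_\theta-Z_l).\]
We claim that $[H(x,\cdot)]=o(\eta)$ locally uniformly in $x$. For the first term, this follows from the second rule in \eqref{eq:rules}, Lemma \ref{lemma:flat}, and Step 1. Each of the other terms is a product $hg$ with $\|h\|_\infty+\|\dot h\|_2=O(\eta)$ and $[g]=O(\eta)$, so the first rule applies.

Now integrate \eqref{eq:ell} over $[b,0]$ and divide by $\eta$. By Lemma \ref{lemma:flat} and elliptic estimates, $\eta^{-1}\int_b^0\phb\,dt$ converges locally uniformly to a pair $g$ with
\[|g|\le C\varpi,\qquad\mcl g=\sum_{l=0}^Na_lZ_l-\chi\mca P,\qquad a_l=\lim_{n\to\infty}\frac{\theta_l(0)-\theta_l(b)}{\eta}.\]
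By \eqref{eq:small2}, $\theta_0(0)-\theta_0(b)\le2\eta^2$, so $a_0\le0$. On the other hand, $\Psi_0$ and $\Phi_0$ are radial and $P$ is harmonic in $B_\rho$. Lemma \ref{lemma:pair} and the mean value property therefore give
\begin{align*}
2K_0a_0=\int_{B_\rho}Z_0^*\cdot\mca P&=\int_{B_\rho}\big[(-\Delta\Phi_0)P^1+(-\Delta\Psi_0)P^2\big]\\
&=-|\pa B_\rho|\,\big[\Phi_0'(\rho)P^1(0)+\Psi_0'(\rho)P^2(0)\big].
\end{align*}
Here $K_0>0$ and both derivatives are negative. As $P\ge0$, this forces $P(0)=0$. By the strong maximum principle, $P=0$ in $\R^N$. In other words, $[\php(x,\cdot)]=o(\eta)$ locally uniformly.

\medskip\noindent\textbf{Step 3: $[\dot\theta]=o(\eta)$, and $[\phb(x,\cdot)]=o(\eta)$ locally uniformly in $x$.}
Let $(t_{1n},t_{2n},f_n)$ be any admissible choice in \eqref{eq:semi}, and put
\[g_n=\eta^{-1}\int_{t_{1n}}^{t_{2n}}f_n\phb\,dt,\qquad a_{ln}=\eta^{-1}\int_{t_{1n}}^{t_{2n}}f_n\dot\theta_l\,dt.\]
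Then $|g_n|\le C\varpi$ and $|a_{ln}|\le1$. By \eqref{eq:ell} and Step 2, we may assume that $a_{ln}\to a_l$ and $g_n\to g$ locally uniformly, where $\mcl g=\sum_la_lZ_l$. Lemmas \ref{lemma:K} and \ref{lemma:pair} give $a_l=0$ for all $l$. Since $\phb=\phi-\php$, \eqref{eq:orth} and Step 2 give $\int_{B_1}g\cdot Z_l=0$. Hence $g=0$ by Lemma \ref{lemma:known} (3). The choice was arbitrary, so the claim follows.

\medskip\noindent\textsc{Conclusion.}
The three steps contradict \eqref{eq:stop}, and so \eqref{eq:claim} holds. It gives $|\theta|\le2\eta_n$ on $[\tau_n,0]$. By \eqref{eq:small1}, $w_n(\cdot,t)\to W$ locally uniformly, uniformly for $t\in[\tau_n,0]$. The minimality of $\tau_n$ then forces $\tau_n=-S_n$ for large $n$. This completes the proof. \qed

\section{Proof of the main theorems}\label{sec:proof}
By Lemmas \ref{lemma:RN} and \ref{lemma:convex}, alternative (1) holds if $\mcd=\infty$. To prove the two trichotomies, we may therefore assume that $\mcd<\infty$.

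\subsection{The time needed to double the height}
\begin{lemma}\label{lemma:double}
Suppose that $\mcd<\infty$ and $m$ is unbounded on $[t_0,T)$. For large $j$, let $t_j$ be the first time after $t_0$ at which $m=2^j$. Then $\Omega$ is bounded, and
\begin{equation}\label{eq:double}
t_j-t_{j-1}\ge c\,2^{j(\sigma-2-3\ga)}\quad\text{for all large } j.
\end{equation}
\end{lemma}
\begin{proof}
We have $t_j\to T$. Choose $x_j$ with $M(x_j,t_j)\ge(1-\frac1j)2^j$. If $\Omega$ is bounded, Lemma \ref{lemma:convex} (3) allows us to require $\dist(x_j,\pa\Omega)\ge d_0$. Let $w_j$ be the rescaling of $w$ by $2^j$ at $(x_j,t_j)$, and put $S_j=4^j(t_j-t_{j-1})$. On $[-S_j-2,0]$, the solution $w_j$ satisfies $M\le1$, and its dissipation tends to zero because $\mcd<\infty$. At time $-S_j$ it satisfies $M\le\frac12$.

So the conclusion of Proposition \ref{prop:rigid} fails for a fixed small $\e$, while for large $j$ all hypotheses other than the restriction on $S$ hold. If $\Omega=\R^N$, this is a contradiction. If $\Omega$ is bounded, we take $d=d_02^j$ and $K=\operatorname{diam}(\Omega)/d_0$, and conclude that $S_j>(d_02^j)^{\sigma-3\ga}$.
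\end{proof}

\subsection{Proof of Theorem \ref{thm:RN}}
By Lemma \ref{lemma:double}, $m$ is bounded, and so $T=\infty$. Let
\[\ell=\limsup_{t\to\infty}m(t)\quad\text{and}\quad\ell_\infty=\lim_{R\to\infty}\ \sup_{|x|\ge R,\,t\ge R}M(x,t).\]

We first show that $\ell_\infty=0$. Otherwise, choose $(x_n,t_n)$ with $|x_n|\to\infty$, $t_n\to\infty$, and $M(x_n,t_n)\to\ell_\infty$. Fix a small $\e$, and let $\delta$ be given by Proposition \ref{prop:rigid} with $K=\sup m/\ell_\infty$. Choose $\tau$ so large that
\[\int_{\tau-2\ell_\infty^{-2}}^\infty\int_{\R^N}D\le\delta\quad\text{and}\quad M\le(1+\delta)\ell_\infty\ \text{ for } |x|\ge\tau,\ t\ge\tau.\]
For large $n$, the proposition applies to the rescaling of $w$ by $\ell_\infty$ at $(x_n,t_n)$, with $S=\ell_\infty^2(t_n-\tau)$. It gives $M(x_n,\tau)\ge\ell_\infty/2$. This is impossible, since $w(\cdot,\tau)$ vanishes at infinity.

If $\ell=0$, then alternative (2) holds. Suppose that $\ell>0$. Since $\ell_\infty=0$ and $\nabla w$ is bounded for $t\ge1$, there are $\xi\in\R^N$ and $t_n\to\infty$ with $M(\xi,t_n)\to\ell$. Given $\e>0$, take $\delta$ from Proposition \ref{prop:rigid} with $K=\sup m/\ell$. Choose $\tau$ such that $m\le(1+\delta)\ell$ on $[\tau,\infty)$ and the dissipation after time $\tau-2\ell^{-2}$ is at most $\delta$. We apply the proposition to the rescaling of $w$ by $\ell$ at $(\xi,t_n)$, with $S=\ell^2(t_n-\tau)$, and let $n\to\infty$. The result is
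\[\left|(\ell^{-\alpha}u,\ell^{-\beta}v)(\xi+\ell^{-1}x,t)-W(x)\right|\le\e\quad\text{for all } x\in B_{1/\e}\text{ and } t\ge\tau.\]
Thus $w(t)$ converges locally uniformly to the bubble with center $\xi$ and $\mu=\ell^{-1}$. The convergence is uniform because $\ell_\infty=0$. This is alternative (3). \qed

\subsection{Proof of Theorem \ref{thm:convex}}
If $m$ is bounded, then $T=\infty$. If $m$ is unbounded, then \eqref{eq:double} gives $t_j\ge c2^{j(\sigma-2-3\ga)}$, so again $T=\infty$. In the latter case, $2^j\le m(t)<2^{j+1}$ implies $t\ge t_j$. Hence $m(t)\le Ct^{1/(\sigma-2-3\ga)}$ for $t\ge1$. Since $\ga$ can be taken arbitrarily small, \eqref{eq:rate} follows. By Lemma \ref{lemma:cpt}, the rescalings $w_j(\cdot,0)$ from the proof of Lemma \ref{lemma:double} converge to $W$.

Suppose that $m(t)$ does not tend to infinity. Then $w$ is uniformly bounded on intervals $[s_n,s_n+c]$ with $s_n\to\infty$. Along a subsequence, $w(\cdot,s_n+\cdot)$ converges uniformly on compact subsets of $\overline\Omega\times(0,c]$. As in Lemma \ref{lemma:cpt}, the limit is zero or a positive steady state. There is no positive steady state in a star-shaped domain under \eqref{eq:hyp}, by \cite{Mi}. So $w(s_n+c)\to0$ uniformly. Since $p,q>1$, the zero solution is asymptotically stable in the uniform norm, and alternative (2) holds. This proves the trichotomy.

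Alternative (2) is stable, by continuous dependence and the stability of zero. If (1) holds, then $\mcd=\infty$ by what we have just proved, so $\mce(t_*)<0$ for some $t_*\in(0,T)$. The density $E$ is a continuous function of $(u,v,u_t)\in[0,\infty)^2\times\R$. Also, $w(t_*)$ and $\pa_tw(t_*)$ depend continuously on the data in the uniform norm. Hence $\mce(t_*)<0$ for all nearby data, and the corresponding solutions blow up in finite time by Lemma \ref{lemma:convex} (2). So (1) is stable too.

Finally, consider the data $(\lambda u_0,\lambda v_0)$. Alternative (2) holds for small $\lambda$. Let $\varphi_1>0$ be the first Dirichlet eigenfunction, with eigenvalue $\lambda_1$ and integral $1$. By Jensen's inequality, $y=\int_\Omega(u+v)\varphi_1$ satisfies $y'\ge-\lambda_1y+c\min\{y^p,y^q\}$, so (1) holds for large $\lambda$. Two disjoint nonempty open sets cannot cover $(0,\infty)$. Therefore (3) holds for some $\lambda$. \qed

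\end{document}
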